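# Toeplitz algebras of quadratic subproduct systems: KK-equivalence without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Toeplitz algebra of every subproduct system defined by one homogeneous quadratic polynomial is nuclear and KK-equivalent to $\mathbb C$. The unital inclusion is a KK-equivalence exactly when the polynomial is not a square. For any number of quadratic relations, we prove that the unital inclusion is an equivariant KK-equivalence whenever adjacent relations have overlap at most $1/2$. This constant is optimal.

## 1. Introduction

Let $H$ be a Hilbert space of dimension $n<\infty$, and let $R\subset H\otimes H$ be a subspace of dimension $r$ with orthogonal projection $e$. Write $e_j$ for $e$ acting on factors $j,j+1$ of a tensor power of $H$. The associated subproduct system [SS] and its Fock space are
$$E_0=\mathbb C\Omega,\qquad E_k=\bigcap_{j<k}\ker e_j\subset H^{\otimes k},\qquad F=\bigoplus_{k\ge0}E_k .$$
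Let $p_k$ be the projection of $H^{\otimes k}$ onto $E_k$. The *Toeplitz algebra* $\mathcal T=\mathcal T_R$ is the unital C\*-algebra generated by the operators
$$T_u\xi=p_{k+1}(u\otimes\xi)\qquad(u\in H,\ \xi\in E_k).$$
It contains $\mathcal K(F)$, and $\mathcal O_R=\mathcal T_R/\mathcal K(F)$ is the *Cuntz–Pimsner algebra* [Vi]. Let $i:\mathbb C\to\mathcal T$ be the unital inclusion.

A quadratic polynomial is a vector $P\in H\otimes H$. We write $xy$ for $x\otimes y$ and $\mathcal T_P$ for $\mathcal T_{\mathbb CP}$. A *symmetry* of $R$ is a second countable compact group or compact quantum group $\mathbb G$, with a unitary representation on $H$ for which $R$ is invariant. It acts on $F$ and on $\mathcal T$.

### Previous results

Arici and Kaad [AK] proved that $i$ is a $KK^{SU(2)}$-equivalence when $H$ is a nontrivial irreducible representation of $SU(2)$ and $R=(H\otimes H)^{SU(2)}$. They asked about reducible representations.

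Habbestad and Neshveyev [HN1, HN2] extended this to all *Temperley–Lieb* polynomials. These are the $P=\sum a_{ij}X_iX_j$, in $n\ge2$ variables, for which $A\bar A$ is a nonzero multiple of a unitary. They proved nuclearity and equivariant KK-equivalence, the latter using the Baum–Connes conjecture for the dual of a large quantum symmetry group. Such polynomials form a set of measure zero.

Arici and Ge [AG] studied free products of quadratic systems and their K-theory. The Motzkin systems, another one-relator family, are studied in [ADR, AB]. The absence of general methods for computing the K-theory is noted in [BGN]. For several relations some hypothesis is needed: the Toeplitz algebras of Veronese curves of degree at least two are not KK-equivalent to $\mathbb C$ [AGG].

### New results

Call $P$ *of Jordan type* if it is a multiple of $xy-yx+\alpha xx$, with $x,y$ orthonormal and $\alpha\neq0$.

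**Theorem A.** *For every nonzero $P\in H\otimes H$, the algebra $\mathcal T_P$ is nuclear and KK-equivalent to $\mathbb C$. More precisely:*

1. *If $P$ is not a square $xx$, then $i$ is a KK-equivalence and $K_0(\mathcal O_P)\cong\mathbb Z/(n-2)\mathbb Z$. The group $K_1(\mathcal O_P)$ is $\mathbb Z$ for $n=2$ and zero otherwise.*
2. *If $P$ is neither a square nor of Jordan type, then $i$ is a $KK^{\mathbb G}$-equivalence for every symmetry $\mathbb G$.*
3. *If $P$ is a square, then $[1]$ is twice a generator of $K_0(\mathcal T_P)$. Also $K_0(\mathcal O_P)\cong\mathbb Z/(2n-3)\mathbb Z$ and $K_1(\mathcal O_P)=0$.*

We make no equivariant claim for Jordan type. For general $R$, put
$$c(R)=\|e_1e_2\|.$$

**Theorem B.** *If $c(R)\le 1/2$, then $\mathcal T_R$ is nuclear and $i$ is a $KK^{\mathbb G}$-equivalence for every symmetry $\mathbb G$. The groups $K_0(\mathcal O_R)$ and $K_1(\mathcal O_R)$ are the cokernel and kernel of multiplication by $1-n+r$ on $\mathbb Z$.*

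*For every $c>1/2$ there is an $R$ with $c(R)<c$ for which $i$ is not a KK-equivalence.*

Temperley–Lieb polynomials have $c(R)\le1/n$, and the overlap of a free product is the maximum of the overlaps. So Theorem B contains the KK-equivalence theorems of [AK, HN1, HN2] and covers free products of these systems. It also covers the open set $\{c(R)<1/2\}$ in each Grassmannian.

**Corollary C.** *Let $H$ be a representation of a compact group $G$ with no one-dimensional subrepresentation, and let $R=(H\otimes H)^G$. Then $i$ is a $KK^G$-equivalence. For $G=SU(2)$ and an arbitrary finite-dimensional representation $H$, the map $i$ is a $KK^G$-equivalence if and only if $H^G=0$.*

Our estimates also apply to spin chains. Bravyi and Gosset [BG] classified the gapped chains with a rank-one interaction for $n=2$. For spin-singlet interactions see [FN].

**Corollary D.** *Let $R=\mathbb CP$, where $P$ has Schmidt rank at least three. Then $\sum_{j<N}e_j\ge\gamma(1-p_N)$ for some $\gamma>0$ independent of $N$.*

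The candidate inverse of $i$, the projection $g$ below, and the use of polar decompositions come from [AK], which builds on [Pi]. We replace the representation theory used there by estimates of angles, in the spirit of [FNW].

Inner products are linear in the second variable, and $u^*$ denotes $\langle u,\cdot\rangle$.

## 2. A criterion

### 2.1. Statement

Let $Q_k$ be the projection of $F$ onto $E_k$, let $Q_{\ge k}=\sum_{l\ge k}Q_l$, and let $\iota:R\to H\otimes H$ be the inclusion. Define $L:H\otimes F\to F$ and $L':F\otimes H\to F$ by applying $p_{k+1}$ to $H\otimes E_k$ and to $E_k\otimes H$.

For a bounded Hilbert space operator $t:H\otimes X\to X'$, put
$$S_t=(1_H\otimes t)(\iota\otimes1_X):R\otimes X\to H\otimes X',\qquad Y_t=S_t^*S_t .$$
Let $q_t$ be the projection onto the closure of the range of $S_t$.

For $t=L$ we write $S,Y,q$. Since $\ker S^*=\bigoplus_kE_{k+1}$, we have $q=1-p$, where $p=L^*L$. The component $q_k$ of $q$ projects onto $(H\otimes E_k)\ominus E_{k+1}$.

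Similarly, put $S'=(L'\otimes1_H)(1_F\otimes\iota)$ and $Y'=S'^*S'$, and let $q'_k$ project onto $(E_k\otimes H)\ominus E_{k+1}$. Reversing all tensor factors turns the primed objects into the unprimed objects of the flipped relation space. We call this *reflection*.

A *successor* of $t:H\otimes X\to X'$ is a contraction $t_1:H\otimes X'\to X''$ with $t_1^*t_1\ge1-q_t$. A class of contractions is *stable* if it contains $L$ and all successors of its members. Note that $L$ is the direct sum of its components $L_k:H\otimes E_k\to E_{k+1}$. Here $L_0$ is unitary and $L_{k+1}$ is a successor of $L_k$.

For two projections, or their ranges, put $\cos(\pi,\pi')=\|\pi\pi'-\pi\wedge\pi'\|$. The two-subspace theorem [Ha] gives
$$\cos(\pi,\pi')=\cos(1-\pi,1-\pi')\le\|(1-\pi)(1-\pi')\|.\tag{1}$$
Define
$$\theta_k=\sup_{m\ge0}\cos(E_{k+1}\otimes E_m,\ E_k\otimes E_{m+1}),$$
so that $\theta_0=0$. Consider the following conditions.

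* **(E)** $Y$ and $Y'$ are invertible.
* **(G)** $\sup_k\theta_k<1$.
* **(S)** There are a stable class $\mathcal C$ and $\varepsilon>0$ such that $\|(q'_k\otimes1)(1_{E_k}\otimes q_t)\|\le1-\varepsilon/k$ for all $t\in\mathcal C$ and $k\ge1$.

**Theorem 2.1.** *Assume (E), and either (G) or (S). Then $\mathcal T$ is nuclear and $i$ is a $KK^{\mathbb G}$-equivalence for every symmetry $\mathbb G$.*

Under (E), put $V=SY^{-1/2}$ and $V'=S'Y'^{-1/2}$. The operators $L,S,Y,V$ are finite matrices over $\mathcal T$, and $VV^*=q$. Thus $\binom{L}{V^*}:H\otimes F\to F\oplus(R\otimes F)$ is an isometry with defect $Q_0$. Hence (E) alone gives
$$[Q_0]=(1-n+r)[1]\quad\text{in }K_0(\mathcal T).\tag{2}$$
Once $i$ is a KK-equivalence, (2) and the six-term sequence give the K-groups in Theorems A(1) and B.

### 2.2. Decay estimates

For $t:H\otimes X\to Z_0$, define its *tower* by
$$Z_k=\{\zeta\in E_k\otimes Z_0:(1\otimes t^*)\zeta\in E_{k+1}\otimes X\}.$$
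Let $z_k$ be the projection of $H^{\otimes k}\otimes Z_0$ onto $Z_k$. For $k\ge1$, the space $Z_k$ is the common kernel of $e_1,\dots,e_{k-1}$ and $1\otimes S_t^*$. So, for $k\ge1$ and $m\geq0$,
$$(E_{k+1}\otimes Z_m)\cap(E_k\otimes Z_{m+1})=Z_{k+m+1}$$
inside $E_k\otimes H\otimes Z_m$. Let $\theta_k(t)$ be the supremum over $m$ of the cosines of these pairs.

For $t=L$ we have $Z_k=\bigoplus_{N\ge k}E_N\subset E_k\otimes F$, and $\theta_k(L)=\theta_k$.

**Lemma 2.2.** *For $1\le a\le b\le N$,*
$$\|(p_b\otimes1)(p_a\otimes z_{N-a})-z_N\|\le\theta_a(t)\cdots\theta_{b-1}(t).\tag{3}$$
*In particular, on $E_k\otimes Z_0$,*
$$\|(T_u\otimes1)z_k-z_{k+1}(T_u\otimes1)\|\le\|u\|\,\theta_1(t)\cdots\theta_k(t).\tag{4}$$
*Under (S), every $t\in\mathcal C$ satisfies $\theta_k(t)\le1-\varepsilon/k$, so the product in (4) is at most $k^{-\varepsilon}$.*

*Proof.* The projection $p_{j+1}\otimes1$ maps $(E_j\otimes Z_{N-j})\ominus Z_N$ into $(E_{j+1}\otimes Z_{N-j-1})\ominus Z_N$, with norm at most $\theta_j(t)$. Iterating gives (3). Taking $a=1$ and $b=N=k+1$ gives (4).

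Put $t_0=t$, and let $t_{m+1}:H\otimes Z_m\to Z_{m+1}$ be the orthogonal projection. Then $Z_{m+1}=\ker S_{t_m}^*$, so $t_{m+1}$ is a successor of $t_m$. The complements of the two subspaces defining $\theta_k(t)$ have projections $q_k'\otimes1$ and $1\otimes q_{t_m}$. The last assertion now follows from (1). ∎

For the rest of this section we assume the hypotheses of Theorem 2.1. In particular, $\theta_1\cdots\theta_k\to0$.

Let $j_k:F\to E_k\otimes F$ be the inclusion on $E_N$ for $N\ge k$, and zero for $N<k$. It is a column over $\mathcal T$, and
$$j_k^*j_k=Q_{\ge k},\qquad (T_u^*\otimes1)j_k=j_{k-1}T_u^*\quad(j_{-1}=0).\tag{5}$$
Let $g=\bigoplus_kj_kj_k^*$, a projection on $F\otimes F$. By (4),
$$\|[T_u\otimes1,g](Q_k\otimes1)\|\le\|u\|\,\theta_1\cdots\theta_k\longrightarrow0.\tag{6}$$

### 2.3. Nuclearity

Put $v_m=m^{-1/2}\sum_{k=m}^{2m-1}j_k$ and $h_m=v_m^*v_m$. Equation (5) gives $g(T_u\otimes1)j_k=j_{k+1}T_u$. Together with (5) and (6), this shows that
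$$\|(a\otimes1)v_m-v_ma\|\to0$$
for $a=T_u$ and $a=T_u^*$, hence for all $a\in\mathcal T$. Also $\|[h_m,T_u]\|\le\|u\|/m$. So the unital completely positive maps
$$a\mapsto v_m^*(a\otimes1)v_m+(1-h_m)^{1/2}a(1-h_m)^{1/2}$$
converge pointwise to the identity of $\mathcal T$. Each factors through compression to the finite-dimensional space $\bigoplus_{k<2m}E_k$. Thus $\mathcal T$ is nuclear.

### 2.4. The candidate inverse

Call an adjointable map between Hilbert modules with left $\mathcal T$-actions *pseudolocal* if it intertwines the actions modulo compact operators. Such maps form a C\*-category.

A pseudolocal map $\Phi$ that is unitary modulo compacts defines a Kasparov class $[\Phi]$. These classes are additive under direct sums and, by the usual rotation, under composition. Exact unitary intertwiners have class zero. So do pseudolocal self-adjoint unitaries, since functional calculus connects them to $1$.

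All maps used in the cycles and homotopies below are $\mathbb G$-invariant. Indeed, they are built from the intertwiners $\iota$ and $p_k$ by sums, adjoints, compositions, tensor products and functional calculus, without permuting tensor factors. The space $\ell^2(\mathbb Z)$ in §2.6 carries the trivial action. So the computations take place in $KK^{\mathbb G}$.

We use the following observation twice.

(∗) *If a partial isometry $v$ intertwines every $T_u^*$, and $v^*v$ and $vv^*$ are pseudolocal, then $v$ is pseudolocal.*

Indeed, for $x=T_u^*$ we have, modulo compacts, $v^*x\equiv v^*xvv^*=v^*vxv^*\equiv xv^*$.

The restriction of $g$ to $F\otimes E_1$ is $L'^*L'$, and $L'L'^*=1-Q_0$. So (6) and (∗), applied to $L'^*$, show that $L'$ is pseudolocal. Hence so are $S'$, $Y'$ and $V'$. The coisometry
$$(L'^*,V'):F\oplus(F\otimes R)\to F\otimes H$$
has kernel $\mathbb C\Omega$. It therefore defines a class $\mathbf b\in KK^{\mathbb G}(\mathcal T,\mathbb C)$ with $[i]\otimes_{\mathcal T}\mathbf b=1_{\mathbb C}$. It remains to prove that $\mathbf b\otimes_{\mathbb C}[i]=1_{\mathcal T}$.

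### 2.5. Rescaling the relations

For a finite-dimensional space $K$, let $\mathcal X_K=F\otimes K\otimes\mathcal T$, with the left action on $F$. Put $\mathcal X=\mathcal X_{\mathbb C}$. We identify adjointable maps with the induced operators on $F\otimes K\otimes F$.

Call $E_k\otimes K\otimes\mathcal T$ *level $k$*. A bounded operator that shifts levels by a fixed amount, and whose components are matrices over $\mathcal T$, is adjointable. It is compact if the norms of its components tend to zero. In particular, $g$ is pseudolocal on $\mathcal X$.

Define
$$\sigma=(L'\otimes1)(1\otimes V):\mathcal X_R\to\mathcal X,$$
with components $\sigma_k$ from level $k$ to level $k+1$. The operator $\sigma_k\sigma_k^*$ is the compression of $1\otimes q$ to $E_{k+1}\otimes F$. It vanishes on the range of $g$ and is at least $1-\theta_k^2$ on the complement.

Thus $\sigma$ maps $E_k\otimes R\otimes E_m$ onto $(E_{k+1}\otimes E_{m+1})\ominus E_{k+m+2}$. By (E), the dimensions $d_k=\dim E_k$ satisfy $d_{k+1}=nd_k-rd_{k-1}$. Induction on $m$ gives
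$$d_{k+1}d_{m+1}-d_{k+m+2}=rd_kd_m.$$
Hence $\sigma$ is injective, and
$$\sigma_k^*\sigma_k\ge1-\theta_k^2>0.\tag{7}$$
So the polar part $\Theta=\operatorname{pol}(\sigma)$ is an adjointable isometry with $\Theta\Theta^*=1-g$.

For $0\le s\le1$, define
$$\chi_s=(1\otimes(sp+q))(L'^*\otimes1):\mathcal X\to\mathcal X_H,$$
$$\varphi_s=(1\otimes(p+sq))(S'\otimes1)(1\otimes Y^{-1/2}):\mathcal X_R\to\mathcal X_H.$$
Since $(1\otimes L)(S'\otimes1)=(L'\otimes1)(1\otimes S)$, we have
$$\chi_0=(1\otimes V)\sigma^*,\qquad\varphi_0=(1\otimes L^*)\sigma,\tag{8}$$
$$\chi_s^*\chi_s=s^2(1-Q_0\otimes1)+(1-s^2)\sigma\sigma^*\ge\sigma\sigma^*,\qquad\varphi_s^*\varphi_s\ge\sigma^*\sigma.\tag{9}$$
Put
$$W_s=\Big((L'^*\otimes1)g+\operatorname{pol}(\chi_s(1-g)),\ \ \operatorname{pol}(\varphi_s)\Big):\mathcal X\oplus\mathcal X_R\to\mathcal X_H.$$
By (7) and (9), each component of $W_s$ is a matrix over $\mathcal T$ that is norm-continuous in $s\in[0,1]$.

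For $s>0$, the first entry of $W_s$ is $\operatorname{pol}(\chi_s)$, because $\chi_sg=s(L'^*\otimes1)g$. The ranges of $L'^*$ and $S'$ are orthogonal complements, and $(sp+q)(p+sq)=s$. So the ranges of $\chi_s$ and $\varphi_s$ are orthogonal complements at each level. Hence
$$W_sW_s^*=1,\qquad1-W_s^*W_s=(Q_0\otimes1)\oplus0.$$
By continuity this also holds at $s=0$.

**Lemma 2.3.** *The family $(W_s)$ is pseudolocal as a map of Hilbert $C([0,1],\mathcal T)$-modules.*

*Proof.* Under (G), the operators $\chi_s^*\chi_s+g$ and $\varphi_s^*\varphi_s$ are uniformly invertible, and functional calculus gives the claim.

Assume (S). Put $f(a)=a(1+a^*a)^{-1}$ and $x=T_u^*\otimes1$, with $\|u\|=1$.

*Step 1: graphs are towers.* Given a bounded *symbol* $\phi:X\to H\otimes X'$, put
$$\phi_k=(L'\otimes1)(1\otimes\phi):E_k\otimes X\to E_{k+1}\otimes X'.$$
Let $Z_0\subset X\oplus(H\otimes X')$ be the graph of $\phi^*$. Let $t:H\otimes X'\to Z_0$ be the adjoint of the second coordinate map. Then $t^*t=(1+\phi\phi^*)^{-1}$.

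The tower of $t$ consists of the graphs of the $\phi_k^*$. So $z_k$, regarded as an operator on $(E_k\otimes X)\oplus(E_{k+1}\otimes X')$, has off-diagonal entries $f(\phi_k)$ and $f(\phi_k^*)$. The operator $x$ maps the $(k+1)$-st of these direct sums into the $k$-th, acting as $T_u^*\otimes1$ on both summands.

Rescaling $t$ does not change its tower. Hence, if a positive multiple of $t$ belongs to $\mathcal C$, the adjoint of (4) gives
$$\|f(\phi_k)x-xf(\phi_{k+1})\|\le k^{-\varepsilon},\qquad\|f(\phi_k^*)x-xf(\phi_{k+1}^*)\|\le k^{-\varepsilon}.\tag{10}$$

*Step 2: (10) applies to $\lambda\chi_s^*$ and $\lambda\varphi_s$ for all $\lambda>0$ and all $s$.* The symbol of $\lambda\chi_s^*$ is $\lambda(sp+q)$. Here $t^*t$ is a positive multiple of
$$p+\frac{1+\lambda^2s^2}{1+\lambda^2}\,q.$$
So a multiple of $t$ is a successor of $L$.

The operator $D=p+sq$ on $H\otimes F$ is also a successor of $L$. The symbol of $\lambda\varphi_s$ is $\phi=\lambda S_DY^{-1/2}$. Since $\phi\phi^*$ is supported on $q_D$, we get $t^*t\ge1-q_D$. Thus this $t$ is a successor of $D$.

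*Step 3: integration.* We use the formula
$$\operatorname{pol}(a)=\frac2\pi\int_0^\infty f(\lambda a)\,\frac{d\lambda}\lambda .$$
At level $k$, the nonzero singular values of $\varphi_s$ and $\chi_s(1-g)$ are uniformly bounded above. By (7), (9) and $\theta_k\le1-\varepsilon/k$, they are bounded below by a constant times $k^{-1/2}$. Restricting the integral to $[1/k,k]$ therefore causes an error $O(k^{-1/2})$.

Also $f(\lambda\chi_s(1-g))=f(\lambda\chi_s)(1-g)$. By (6) and (10), the level-$k$ component of $xW_s-W_sx$ has norm
$$O(k^{-1/2}+k^{-\varepsilon}\log k),$$
uniformly in $s$. So the family intertwines each $T_u^*$ modulo compacts. Since it is unitary modulo compacts, it is pseudolocal. ∎

Deforming the exponent of $Y^{-1/2}$ in $\varphi_1$ to zero connects $W_1$ to $(L'^*,V')\otimes1$ by a norm-continuous path of cycles. Therefore
$$\mathbf b\otimes[i]=[W_1]=[W_0].$$

Let $\mathcal X_+=F\otimes(1-Q_0)\mathcal T$. The map $\binom{1\otimes L}{1\otimes V^*}$ is an exact unitary intertwiner from $\mathcal X_H$ onto $\mathcal X_+\oplus\mathcal X_R$. By (8),
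$$\binom{1\otimes L}{1\otimes V^*}W_0=\begin{pmatrix}w&\Theta\\ \Theta^*&0\end{pmatrix},\qquad w=\sum_{k\ge1}j_{k-1}j_k^*.$$
In particular, $\Theta$ is pseudolocal. Multiplying on the right by the self-adjoint unitary $\begin{pmatrix}g&\Theta\\ \Theta^*&0\end{pmatrix}$ gives $\Phi\oplus1$, where
$$\Phi=w+1-g:\mathcal X\to\mathcal X_+.$$
Thus $\mathbf b\otimes[i]=[\Phi]$.

### 2.6. Reduction to the circle

Let $B\delta_k=\delta_{k+1}$ be the bilateral shift. Give $\ell^2(\mathbb Z)\otimes\mathcal T$ the left action $T_u\mapsto B\otimes T_u$. It comes from the homomorphism $\mathcal T\to C(\mathbb T)\otimes\mathcal T$ defined by the gauge action. The submodules
$$\mathcal Y=\bigoplus_{k\in\mathbb Z}\delta_k\otimes Q_{\ge k}\mathcal T,\qquad\mathcal Y_+=B^{-1}\mathcal Y\subset\mathcal Y$$
are reducing, where $Q_{\ge k}=1$ for $k\le0$. The projection $\Pi$ onto the levels $k\ge0$ is pseudolocal.

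Define $J:\mathcal Y\to\mathcal X$ by $J(\delta_k\otimes a)=j_ka$ for $k\geq0$, and by zero for $k<0$. Then $J^*J=\Pi$ and $JJ^*=g$. By (5) and (∗), $J$ is pseudolocal.

Since $j_kQ_k=(1\otimes Q_0)j_k$, the map $J$ sends $\mathcal Y_+$ into $\mathcal X_+$. It restricts to an exact unitary intertwiner $\mathcal Y\ominus\mathcal Y_+\to\mathcal X\ominus\mathcal X_+$.

Put $\Sigma=\begin{pmatrix}1-g&J\\J^*&1-\Pi\end{pmatrix}$, and consider
$$\mathcal X_+\oplus\mathcal Y\xrightarrow{\ \Sigma\ }\mathcal X\oplus\mathcal Y_+\xrightarrow{\ \Phi\oplus1\ }\mathcal X_+\oplus\mathcal Y_+\xrightarrow{\ \Sigma\ }\mathcal X_+\oplus\mathcal Y_+ .$$
The last arrow is a self-adjoint unitary. The first is its direct sum with an exact unitary intertwiner. So both have class zero. Since $w=JB^{-1}J^*$, the composite is $1\oplus\widetilde\Phi$, where
$$\widetilde\Phi=\Pi B^{-1}\Pi+1-\Pi:\mathcal Y\to\mathcal Y_+.$$
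As $B:\mathcal Y_+\to\mathcal Y$ is an exact unitary intertwiner, $[\Phi]=[B\widetilde\Phi]$.

Now $B\widetilde\Phi$ is the restriction to $\mathcal Y$ of $\Psi\otimes1$, where
$$\Psi\delta_k=\delta_k\ \ (k>0),\qquad\Psi\delta_0=0,\qquad\Psi\delta_k=\delta_{k+1}\ \ (k<0).$$
On $\mathcal Y^\perp$ the operator $\Psi\otimes1$ is the identity. Hence $[\Phi]=[\Psi\otimes1]$.

The operator $\Psi$ commutes with $B$ modulo compacts and has index one. The index identifies $KK(C(\mathbb T),\mathbb C)$ with $\mathbb Z$, so $[\Psi]=[\mathrm{ev}_1]$. Tensoring with $\mathcal T$ and composing with the gauge homomorphism gives $[\Psi\otimes1]=1_{\mathcal T}$. This proves Theorem 2.1. ∎

## 3. Proof of Theorem B and Corollary C

### 3.1. Overlap at most one half

The operator $C=(1\otimes\iota^*)(\iota\otimes1):R\otimes H\to H\otimes R$ has norm $c(R)\le1/2$. For a contraction $t$,
$$(1_H\otimes S_t^*)(\iota\otimes1)=(C\otimes1)(1_R\otimes t^*).$$
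Suppose $Y_t\ge y>0$, and let $t_1$ be a successor of $t$. Since $q_t=S_tY_t^{-1}S_t^*$,
$$Y_{t_1}\ge1-\|(1\otimes q_t)(\iota\otimes1)\|^2\ge1-\frac1{4y}.$$
This is an inequality version of Wenzl's recursion. Applied to the $L_k$, it gives
$$Y|_{R\otimes E_k}\ge\frac{k+2}{2k+2}.$$
By reflection, the same bound holds for $Y'$. So (E) holds, and the contractions with $Y_t\ge1/2$ form a stable class.

For $t$ in this class,
$$(S'^*\otimes1)(1_{E_k}\otimes S_t)=(1\otimes t)(1\otimes C^*\otimes1)(L'^*\otimes1)$$
has norm at most $1/2$. Also $q_k'$ is the range projection of $S'|_{E_{k-1}\otimes R}$. Hence
$$\|(q_k'\otimes1)(1\otimes q_t)\|\le\frac12\Big(\frac{k+1}{2k}\cdot\frac12\Big)^{-1/2}=\sqrt{\frac k{k+1}}\le1-\frac1{4k}.$$
So (S) holds, and Theorem 2.1 applies.

### 3.2. Sharpness

We use the standard path model for Jones projections. Take the graph with vertices $1,\dots,m$, edges between consecutive vertices, and a loop at $m$. Put
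$$\Lambda=2\cos\frac\pi{2m+1},\qquad\nu_a=\sin\frac{a\pi}{2m+1}.$$
Then $\sum_{b\sim a}\nu_b=\Lambda\nu_a$. Let $H$ have the ordered adjacent pairs $[ab]$ as an orthonormal basis. Let $R$ be spanned by the orthonormal vectors
$$\psi_a=\sum_{b\sim a}\Big(\frac{\nu_b}{\Lambda\nu_a}\Big)^{1/2}[ab]\otimes[ba].$$
The map $C$ sends $\psi_a\otimes[ab]$ to $\Lambda^{-1}[ab]\otimes\psi_b$ and kills the other basis vectors. So $c(R)=\Lambda^{-1}$, which tends to $1/2$ as $m\to\infty$.

Every basis word splits uniquely into maximal paths, and the $e_j$ preserve the lengths and endpoints of these paths. By induction on $l$, a vector in $E_l$ supported on paths starting at $1$ is a multiple of the unique non-backtracking such path $w_l$. This path exists for $0\le l\le2m-1$, and its endpoint $b_l$ runs through $1,\dots,m,m,\dots,1$. For larger $l$ the vector is zero.

The operator $f_b=1-\sum_{a\sim b}T_{[ba]}T_{[ba]}^*$ projects onto the vectors supported on words that do not start at $b$, including the empty word. Let $T_{w_l}$ be the product of the creation operators along $w_l$. Then $T_{w_l}f_{b_l}$ is the partial isometry $\xi\mapsto w_l\otimes\xi$ with initial projection $f_{b_l}$.

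The ranges of these $2m$ partial isometries are orthogonal and span $F$. Consequently $[1]=2\sum_b[f_b]$ in $K_0(\mathcal T)$, so $i$ is not a KK-equivalence. This proves Theorem B. ∎

### 3.3. Proof of Corollary C

Decompose $H$ into isotypic components. Then $e$ is a direct sum of amplifications of the projections onto the invariant unit vectors in $H_\pi\otimes H_{\bar\pi}$. Two adjacent such projections on $H_\pi\otimes H_{\bar\pi}\otimes H_\pi$ have a product of norm $1/\dim\pi$. So $c(R)\le1/2$ if $H$ has no one-dimensional summand.

If $k=\dim H^G>0$, the operators $T_u$ with $u\in H^G$ generate a unital copy of $M_{k+1}(\mathbb C)$. Then $[1]$ is divisible by $k+1$, and $i$ is not a KK-equivalence. ∎

## 4. One relation

Write the normalized polynomial in Schmidt form:
$$\psi=P/\|P\|=\sum_{i=1}^\ell\lambda_i\,u_i\otimes v_i,\qquad\lambda_1\ge\dots\ge\lambda_\ell>0.$$
Let $U$ and $U'$ be the spans of the $u_i$ and of the $v_i$. Identify $R$ with $\mathbb C$, and put $t_i=t(v_i\otimes\cdot)$. Then
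$$S_t\xi=\sum_i\lambda_iu_i\otimes t_i\xi,\qquad Y_t=\sum_i\lambda_i^2t_i^*t_i.$$
The range of $q_t$ lies in $U\otimes X'$, and that of $q'_k$ lies in $E_k\otimes U'$. If $v_U$ is the projection of $v$ onto $U$, then
$$T_v^*T_v=\|v\|^2-(v^*\otimes1)q(v\otimes1)=T_{v_U}^*T_{v_U}+\operatorname{dist}(v,U)^2.\tag{11}$$

### 4.1. A partial trace inequality

Let $\operatorname{Tr}_H$ be the unnormalized partial trace. For $n=2$, the next lemma recovers the monotonicity inequality of [BG]. The strict improvement for $\ell\ge3$ is what gives a spectral gap.

**Lemma 4.1.** *Suppose $\ell\ge2$. There is $\eta\ge0$, depending only on $\psi$ and strictly positive if $\ell\ge3$, with the following property. Every contraction $t$ with $\operatorname{Tr}_H(1-t^*t)\le1$ satisfies*
$$Y_t\ge1-\lambda_1^2,\qquad\operatorname{Tr}_Hq_t\le1-\eta.$$

*Proof.* Factor the positive matrix $(\delta_{ij}-t_i^*t_j)$ as $(c_i^*c_j)$. The hypothesis gives $\sum_jc_j^*c_j\le1$. Hence
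$$Y_t=1-\sum_j\lambda_j^2c_j^*c_j\ge1-\lambda_1^2.$$

For vectors $\xi_1,\dots,\xi_\ell$, put $\zeta_{ji}=c_j\xi_i$ and $\rho_i=\|\xi_i\|^2-\sum_j\|\zeta_{ji}\|^2\ge0$. Expanding, and using $\sum_i\lambda_i^2=1$, gives
$$\begin{aligned}\sum_i\langle\xi_i,Y_t\xi_i\rangle-\Big\|\sum_i\lambda_it_i\xi_i\Big\|^2={}&\sum_i(1-\lambda_i^2)\rho_i+\sum_{i\ne j}(1-\lambda_i^2-\lambda_j^2)\|\zeta_{ji}\|^2\\&+\sum_{i<j}\|\lambda_j\zeta_{ii}+\lambda_i\zeta_{jj}\|^2.\end{aligned}$$
The right side is nonnegative. If $\ell\ge3$, all the displayed coefficients are positive. The scalar form $\sum_{i<j}|\lambda_jx_i+\lambda_ix_j|^2$ is then positive definite, since the equations $x_i/\lambda_i+x_j/\lambda_j=0$ for $i\ne j$ force $x=0$.

So the right side is at least
$$\eta\Big(\sum_i\rho_i+\sum_{i,j}\|\zeta_{ji}\|^2\Big)=\eta\sum_i\|\xi_i\|^2,$$
with $\eta$ as asserted. Since $Y_t\le1$, the row $(\lambda_it_iY_t^{-1/2})_i$ has squared norm at most $1-\eta$. Its product with its adjoint is $\operatorname{Tr}_Hq_t$. ∎

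Assume $\ell\ge2$, and let $\mathcal C_1$ be the class of contractions in the lemma. It is closed under successors. It contains $L_0$, hence every $L_k$, hence $L$. So $\mathcal C_1$ is stable. By the lemma and reflection, **(E) holds whenever $\ell\ge2$**.

We also have
$$\|(q_k'\otimes1)(1\otimes q_t)\|^2\le\|\operatorname{Tr}_Hq_k'\|\,\|\operatorname{Tr}_Hq_t\|.\tag{12}$$
To see this, take isometries with range projections $q_k'$ and $q_t$. Let $A_j$ and $B_j$ be their components in an orthonormal basis of $H$. The left side of (12) is $\|\sum_j(1\otimes B_j)(A_j^*\otimes1)\|^2$. This is at most $\|\sum_jB_jB_j^*\|\,\|\sum_jA_jA_j^*\|$, which is the right side.

### 4.2. Rank at least three, or $U\cap U'=0$

If $\ell\ge3$, then Lemma 4.1, reflection, (12) and (1) give $\theta_k\le1-\eta$. So (G) holds.

If $U\cap U'=0$, then (1) gives $\theta_k\le\cos(U,U')<1$, so (G) holds again. This includes every non-square of rank one. For these, (E) follows from (11) and reflection.

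### 4.3. Rank two, with $\dim(U\cap U')=1$

Choose orthonormal bases $x,z$ of $U$ and $x,y$ of $U'$. Then $\kappa=\langle z,y\rangle$ satisfies $|\kappa|<1$. Write
$$P=x\otimes a+z\otimes b,\qquad a=\alpha x+\beta y,\quad b=\gamma x+\delta y.$$
Reflection interchanges $\beta$ and $\gamma$. Let $\mu_k(u)$ be the least eigenvalue of $T_u^*T_u$ on $E_k$, and let $\mu'_k(u)$ be its reflected version.

By (11), the $x$-component of a unit vector in the range of $1\otimes q_m$ has squared norm at most $1-\mu_m(x)$. Projecting onto $U'$ preserves this component and multiplies the norm of the $z$-component by $|\kappa|$. Thus
$$\theta_k^2\le1-(1-|\kappa|^2)\inf_m\mu_m(x).\tag{13}$$
The reflected argument gives, for every contraction $t$,
$$\|(q_k'\otimes1)(1\otimes q_t)\|^2\le1-(1-|\kappa|^2)\mu_k'(x).\tag{14}$$

Equation (11) also gives $\mu_{k+1}(u)=\|u\|^2-\|(u^*\otimes1)V|_{E_k}\|^2$. For $\zeta\in\mathbb C$, the vectors $x+\zeta z$ and $z-\bar\zeta x$ are orthogonal and have equal length. Therefore
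$$\mu_{k+1}(x+\zeta z)=\min_{0\ne\xi\in E_k}\frac{\|T_{b-\zeta a}\xi\|^2}{\|T_a\xi\|^2+\|T_b\xi\|^2}.\tag{15}$$

If $\delta\ne0$, then $b\notin U$. By (11) and (15), $\inf_k\mu_k(x)>0$, so (13) gives (G).

If $\delta=0$ and $|\beta|<|\gamma|$, then (15) gives
$$\mu_{k+1}(x)^{-1/2}\le1+|\alpha/\gamma|+|\beta/\gamma|\,\mu_k(x)^{-1/2}.$$
Again (G) holds. By reflection, it also holds if $\delta=0$ and $|\beta|>|\gamma|$.

In the remaining case, rescale $P$ and change the phase of $y$ so that $a=\alpha x+y$ and $b=x$.

**Claim.** *There is $\varepsilon>0$ with $\mu_k(x)\ge\varepsilon/k$ for all $k\geq 1$.*

Put $\nu=-\bar\alpha/(1+\kappa)$. Suppose $\tau>0$ is small and
$$\mu_k(x+\tau\kappa\nu z)\ge\tau.\tag{16}$$
For a unit vector $\xi\in E_k$, set $A=T_{x+\tau\nu y}\xi$ and $B=T_y\xi$. Then $\|B\|\le1$, and (11) gives $\|A\|^2\ge\tau$. With $\zeta=\tau\kappa\nu$,
$$T_b\xi=A-\tau\nu B,\qquad T_a\xi=\alpha A+(1-\alpha\tau\nu)B,$$
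$$T_{b-\zeta a}\xi=(1+O(\tau))A+(\tau\bar\alpha+O(\tau^2))B.$$
All constants here and below depend only on $P$. The numerator $\mathsf N$ and denominator $\mathsf D$ of (15) therefore satisfy
$$\mathsf N=\|A\|^2+2\tau\operatorname{Re}(\bar\alpha\langle A,B\rangle)+O(\tau\|A\|^2),$$
$$\mathsf D\le1+2\operatorname{Re}(\bar\alpha\langle A,B\rangle)+O(\|A\|^2).$$
The cross terms cancel in $\mathsf N-\tau\mathsf D$, leaving
$$\mathsf N-\tau\mathsf D\ge(1-C_0\tau)\|A\|^2-\tau\ge-C_0\tau^2.$$
By (E), $\mathsf D$ is uniformly bounded below. So $\mu_{k+1}(x+\tau\kappa\nu z)\ge\tau-C_1\tau^2$ for some $C_1>0$.

Put $\tau'=\tau-2C_1\tau^2$. The function $u\mapsto\mu_{k+1}(u)^{1/2}$ is 1-Lipschitz. For small $\tau$, it follows that
$$\mu_{k+1}(x+\tau'\kappa\nu z)^{1/2}\ge\sqrt{\tau-C_1\tau^2}-2C_1|\nu|\tau^2\ge\sqrt{\tau'}.$$
Thus (16) passes from $(k,\tau)$ to $(k+1,\tau')$. It holds for $k=0$ and any small $\tau_0$, because $\mu_0(u)=\|u\|^2$. The resulting sequence $\tau_k$ is comparable to $1/(k+1)$, and $\mu_k(x)^{1/2}\ge\sqrt{\tau_k}-|\nu|\tau_k$. This proves the claim.

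By reflection, the claim holds for $\mu_k'$ too. Then (14) gives (S), with the class of all contractions.

### 4.4. Rank two, with $U=U'$

Whenever $R\subset H_0\otimes H_0$ and $H=H_0\oplus H_1$, the $e_j$ preserve the positions of the factors $H_1$. Writing $F_0$ for the Fock space of $(H_0,R)$, we obtain
$$F=\bigoplus_{l\ge0}(F_0\otimes H_1)^{\otimes l}\otimes F_0.\tag{17}$$
Take $H_0=U$. A uniform spectral gap for $\sum e_j$ passes from $U$ to $H$, since the chain splits into independent segments. A bound $\operatorname{Tr}_Hq'_k\le1-\varepsilon/k$ also passes from $U$ to $H$, since $q'_k$ is a direct sum of copies of the projections $q'_j$ for $U$, with $j\le k$. We prove only estimates of these two kinds, so we may assume $H=U$.

Define $\Gamma\in GL(H)$ by
$$\langle\psi,v\otimes v'\rangle=\det(\Gamma v,v'),$$
with the determinant taken in an orthonormal basis. Then $|\det\Gamma|=\omega:=\lambda_1\lambda_2$, and
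$$E_N=(1\otimes\Gamma\otimes\dots\otimes\Gamma^{N-1})\operatorname{Sym}^NH.\tag{18}$$
Triangularizing $\Gamma$ shows that it is non-diagonalizable exactly when $P$ is of Jordan type. That case is treated in §5.

**Eigenvalues of different moduli.** By [BG, Theorem 1], in this case $\sum_{j<N}e_j\ge\gamma(1-p_N)$ with $\gamma>0$ independent of $N$. For a unit vector $\xi\in(E_{k+1}\otimes E_m)\ominus E_{k+m+1}$, this gives
$$\gamma\le\|e_{k+1}\xi\|^2\le\|(1\otimes q_m)\xi\|^2.$$
Thus $\theta_k^2\le1-\gamma$, and (G) holds.

**$\Gamma$ diagonalizable, with eigenvalues of equal modulus.** Now $\omega^{-1/2}\Gamma$ is similar to a unitary. Choose $B\ge1$ on $H$ with $\Gamma^*B\Gamma=\omega B$.

Put $\rho=\sum_i\lambda_i^2v_iv_i^*$. Computing the norm of the functional $\langle\psi,\cdot\otimes\Gamma v\rangle$ gives $\Gamma^*\rho\Gamma=\omega^2$. So the operator $D=B\otimes\rho-\omega\,1\otimes B$ satisfies
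$$(1\otimes\Gamma)^*D(1\otimes\Gamma)=\omega^2(B\otimes1-1\otimes B).$$
The right side compresses to zero on symmetric tensors. By (18),
$$p_2D=p_2De.\tag{19}$$

By Lemma 4.1, the operators
$$\Delta_k=1-\operatorname{Tr}_Hq_k\ \text{ on }E_k,\qquad M_k=1\otimes\Delta_k+q_k\ \text{ on }H\otimes E_k$$
are positive. Comparing $2\times2$ matrix entries in the basis $v_1,v_2$ gives, on $H\otimes E_k$,
$$\rho\otimes Y=(\rho\otimes1)p_{k+1}(\rho\otimes1)+\omega^2M_k.$$
Let $\xi\in E_{k+1}$ and $h=(1\otimes Y^{-1})\xi$. From $q=SY^{-1}S^*$ we get
$$(1-\Delta_{k+1})\xi=p_{k+1}(\rho\otimes1)h.\tag{20}$$
Evaluating the preceding operator identity at $h$ now yields
$$\langle\xi,\Delta_{k+1}\xi\rangle=\|\Delta_{k+1}\xi\|^2+\omega^2\langle h,M_kh\rangle.\tag{21}$$

We claim that there are constants $C_k=O(k+1)$ such that
$$\|p_{k+1}(B\otimes1)\xi\|^2\le C_k\langle\xi,M_k\xi\rangle\qquad(\xi\in H\otimes E_k).\tag{22}$$
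For $k=0$ this holds because $M_0=1$. Let $\xi\in H\otimes E_{k+1}$ and $h=(1\otimes1\otimes Y^{-1})\xi$. By (21),
$$\langle\xi,M_{k+1}\xi\rangle=\|q_{k+1}\xi\|^2+\|(1\otimes\Delta_{k+1})\xi\|^2+\omega^2\langle h,(1\otimes M_k)h\rangle.$$
By (20) and (19),
$$p_{k+2}(B\otimes1)\xi=p_{k+2}\big((B\otimes\Delta_{k+1})\xi+(De\otimes1)h+\omega(1\otimes B\otimes1)h\big).$$
The first term on the right has norm at most $\|B\|\,\|(1\otimes\Delta_{k+1})\xi\|$. The second has norm at most $\|D\|\,\|Y^{-1}\|\,\|q_{k+1}\xi\|$, because $e_1p_{k+2}=0$. The third is bounded by the induction hypothesis, because $p_{k+2}\le1\otimes p_{k+1}$. Cauchy–Schwarz proves (22) with
$$C_{k+1}=C_k+\|B\|^2+\|D\|^2\|Y^{-1}\|^2.$$

Since $B\ge1$, every $\xi\in H\otimes E_k$ satisfies
$$\|p_{k+1}\xi\|\le\|p_{k+1}(B\otimes1)\xi\|+\|B\|\,\|q_k\xi\|.$$
Together with (22) and $q_k\le M_k$, this gives $M_k\ge\varepsilon_0/(k+1)$ for some $\varepsilon_0>0$. Since $Y\le1$, equation (21) then gives $\Delta_k\ge\omega^2\varepsilon_0/k$.

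Reflection replaces $\Gamma$ by a multiple of $\Gamma^{-1}$. So $\operatorname{Tr}_Hq_k'\le1-\varepsilon/k$ for some $\varepsilon>0$. By (12), condition (S) holds with the class $\mathcal C_1$.

Sections 4.2–4.4 cover every polynomial that is neither a square nor of Jordan type. Theorem 2.1 therefore proves Theorem A for all of them.

## 5. Squares and polynomials of Jordan type

### 5.1. Removing unused variables

In the situation of (17), with $H_1\ne0$, let $\mathcal T_0$ be the Toeplitz algebra of $(H_0,R)$. Consider the $\mathcal T_0$-correspondence $\mathcal E=F_0\otimes H_1\otimes\mathcal T_0$, with the left action on $F_0$. By (17), its Fock module tensored over $\mathcal T_0$ with $F_0$ is $F$.

For $u\in H_1$, the operator $T_u$ is creation by $\Omega\otimes u\otimes1$, and these vectors generate $\mathcal E$ as a bimodule. So $\mathcal T$ is the Toeplitz–Pimsner algebra of $\mathcal E$. The inclusion $\mathcal T_0\to\mathcal T$ is therefore a KK-equivalence [Pi, Theorem 4.4], and $\mathcal T$ is nuclear if $\mathcal T_0$ is [Ka, Theorem 7.2].

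### 5.2. Squares

Let $P=xx$ with $\|x\|=1$, and take $H_0=\mathbb Cx$. Then $\mathcal T_0=M_2(\mathbb C)$. So $\mathcal T$ is nuclear and KK-equivalent to $\mathbb C$. The group $K_0(\mathcal T)$ is generated by $[T_xT_x^*]$, and $[1]=2[T_xT_x^*]$.

Unit vectors of $H_1$ give isometries. Hence
$$[Q_0]=[1]-[T_xT_x^*]-(n-1)[1]=(3-2n)[T_xT_x^*].$$
The six-term sequence proves Theorem A(3).

### 5.3. Jordan type

By §5.1 we may assume $n=2$. Rescale $\Gamma$ and choose an orthonormal basis with $\Gamma y=y$ and $\Gamma x=x+ay$, where $a\ne0$.

**A limit representation.** Let $\mathcal H$ have as orthonormal basis the infinite words in $x,y$ containing finitely many $x$. Let $s_x,s_y$ be the isometries that prepend a letter. Embed $E_N$ in $\mathcal H$ by appending $yyy\cdots$, and let $P_N$ be the projection onto its image.

Let $G_k$ be the finite-rank projection onto the words with no $x$ after position $k$. Then $P_N=(p_N\otimes1)G_N$ converges strongly to the projection $P_\infty$ onto $E_\infty=\bigcap_j\ker e_j$.

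The component $T_u|_{E_N}$ is $P_{N+1}s_u$. It converges \*-strongly to $t_u=P_\infty s_u$. Embed $F$ in $\ell^2(\mathbb Z)\otimes\mathcal H$ by degree, and take the \*-strong limit of translates. This gives a gauge-equivariant \*-homomorphism
$$\varpi:\mathcal O_P\to C(\mathbb T)\otimes B(E_\infty),\qquad T_u\mapsto z\otimes t_u.$$

**The components of $T_x$ converge in norm.** Let $\xi\in E_N$ and $2\le j\le N$. By (18), applying $\Gamma^{1-j}$ at position $j$ makes $\xi$ symmetric in positions $1$ and $j$. So its components in those positions satisfy
$$(j-1)a\,\xi_{xx}=\xi_{xy}-\xi_{yx}.$$
Summing squared norms over $j>k$ gives
$$\|(1-G_k)s_xs_x^*P_N\|=O(k^{-1/2}),$$
uniformly in $N$. Since $G_k$ has finite rank, $P_{N+1}s_x\to t_x$ in norm, and $t_x$ is compact.

Let $I$ be the ideal of $\mathcal T$ generated by $T_x$. It contains $\mathcal K(F)$. The components of every homogeneous element of $I$ converge in norm to a compact operator. So $\varpi$ is isometric on the gauge-invariant part of $\bar I=I/\mathcal K(F)$, and hence injective on $\bar I$.

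Moreover $1\notin I$, because $P_N$ has rank $N+1$. In $\mathcal T/I$ we have $T_yT_y^*=1$, and $T_y^*T_y$ is invertible by (E). Thus $T_y$ becomes unitary. The gauge action then gives $\mathcal T/I\cong C(\mathbb T)$.

**An index computation.** The components of $1-T_y^*T_y$ and $1-T_yT_y^*$ converge in norm to the compact operators $1-t_y^*t_y$ and $1-t_yt_y^*$ on $E_\infty$. Choose $\tau\in(0,1)$ so that neither limit has spectrum in $[\tau,1)$. The spectral projections for $[\tau,1]$ then converge in norm. Comparing their ranks gives
$$\operatorname{ind}t_y=\dim E_N-\dim E_{N+1}=-1.$$
In particular, $t_xt_x^*=1-t_yt_y^*\ne0$.

For words $w,w'$ of equal length, $t_wt_{w'}^*=P_\infty s_ws_{w'}^*P_\infty$. The operators $s_ws_{w'}^*$ span a strongly dense subalgebra of $B(\mathcal H)$. So the gauge-invariant part of $\mathcal O_P$ acts irreducibly on $E_\infty$.

It follows that $\varpi(\bar I)$ contains $1\otimes\mathcal K(E_\infty)$. It also contains $z\otimes t_x$, so it equals $C(\mathbb T)\otimes\mathcal K(E_\infty)$. We obtain an extension
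$$0\to C(\mathbb T)\otimes\mathcal K(E_\infty)\to\mathcal O_P\to C(\mathbb T)\to0$$
whose index map is an isomorphism. Therefore $K_0(\mathcal O_P)=\mathbb Z[1]\cong\mathbb Z$ and $K_1(\mathcal O_P)\cong\mathbb Z$.

By (2), $[Q_0]=0$ in $K_0(\mathcal T)$. So the boundary map $K_1(\mathcal O_P)\to K_0(\mathcal K(F))$ is onto, hence bijective. Thus $K_0(\mathcal T)=\mathbb Z[1]\cong\mathbb Z$ and $K_1(\mathcal T)=0$.

Finally, $\mathcal T$ is of type I, so it is nuclear and satisfies the universal coefficient theorem [RS]. Hence $i$ is a KK-equivalence. This completes the proof of Theorem A. ∎

## 6. Proof of Corollary D

We use the blocking argument of [FNW]. By §4.2, $\theta=\sup_k\theta_k<1$. Choose $l$ with $\theta^l<1/2$. For $N\ge2l$, divide the chain into consecutive blocks with lengths in $[l,2l)$.

Let $h_i$ project onto the complement of the common kernel of those $e_j$ that lie within blocks $i$ and $i+1$. Apply (3) with $t=L$, restricted to the vacuum in $Z_0=F$. Together with (1), this gives $\cos(h_i,h_{i+1})\le\theta^l$. The two-subspace theorem then gives
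$$h_ih_{i+1}+h_{i+1}h_i\ge-\theta^l(h_i+h_{i+1}).$$
Non-adjacent $h_i$ commute. Hence $h=\sum_ih_i$ satisfies $h^2\ge(1-2\theta^l)h$, and so
$$h\ge(1-2\theta^l)(1-p_N).$$
Since the blocks have bounded length, $h\le C\sum_je_j$ with $C$ independent of $N$. The finitely many chains with $N<2l$ each have a positive gap. ∎

## References

* [AB] V. Aiello, A. Brothier, *The Cuntz–Pimsner algebra of the simplest Motzkin subproduct system is 2-subhomogeneous*, arXiv:2609.10349.
* [ADR] V. Aiello, S. Del Vecchio, S. Rossi, *The Motzkin subproduct system*, arXiv:2502.14057.
* [AG] F. Arici, Y. Ge, *Quadratic subproduct systems, free products, and their C\*-algebras*, preprint, 2025. See also Y. Ge, *Subproduct systems and C\*-algebras*, PhD thesis, Leiden, 2025.
* [AGG] F. Arici, Y. Ge, D. M. Gerontogiannis, *The geometric Arveson–Douglas conjecture through Veronese embeddings*, arXiv:2610.09836.
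* [AK] F. Arici, J. Kaad, *Gysin sequences and SU(2)-symmetries of C\*-algebras*, Trans. London Math. Soc. 8 (2021), 440–492.
* [BG] S. Bravyi, D. Gosset, *Gapped and gapless phases of frustration-free spin-1/2 chains*, J. Math. Phys. 56 (2015); arXiv:1503.04035.
* [BGN] S. Bhattacharjee, O. Giselsson, S. Neshveyev, *Cartan subproduct systems*, arXiv:2512.17690.
* [FN] R. Ferydouni, B. Nachtergaele, *On the spectrum of some Temperley–Lieb spin chains*, arXiv:2609.38074.
* [FNW] M. Fannes, B. Nachtergaele, R. F. Werner, *Finitely correlated states on quantum spin chains*, Comm. Math. Phys. 144 (1992), 443–490.
* [Ha] P. R. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969), 381–389.
* [HN1] E. Habbestad, S. Neshveyev, *Subproduct systems with quantum group symmetry*, arXiv:2111.10911.
* [HN2] E. Habbestad, S. Neshveyev, *Subproduct systems with quantum group symmetry. II*, arXiv:2212.08512.
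* [Ka] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004), 366–401.
* [Pi] M. V. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997), 189–212.
* [RS] J. Rosenberg, C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor*, Duke Math. J. 55 (1987), 431–474.
* [SS] O. M. Shalit, B. Solel, *Subproduct systems*, Doc. Math. 14 (2009), 801–868.
* [Vi] A. Viselter, *Cuntz–Pimsner algebras for subproduct systems*, Internat. J. Math. 23 (2012); arXiv:1107.2812.
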